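\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ws}{W^s_\delta}
\newcommand{\eps}{\varepsilon}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[GMY structures by greedy packing]{Gibbs-Markov-Young structures with
(stretched) exponential tail by greedy packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partial hyperbolicity, Gibbs-Markov-Young structure, hyperbolic
times, recurrence times}

\begin{abstract}
Alves and Li proved that a transitive partially hyperbolic set with splitting
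$E^s\oplus E^{cu}$ carries a Gibbs-Markov-Young structure with (stretched)
exponential tail, provided the expansion time has such a tail on some unstable
disk. We give a short proof, which does not need transitivity. The partition is
a greedy packing of returning disks, and its tail is bounded through a single
exponential moment.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Young \cite{Y1,Y2} showed that much of the statistical theory of Axiom~A
attractors survives when a finite Markov partition is replaced by one rectangle
with countably many returning branches. Such a rectangle is now called a
\emph{Gibbs-Markov-Young (GMY) structure}. What it yields depends on how fast
the measure of the points with a long recurrence time decays.

Alves, Bonatti and Viana \cite{ABV} used hyperbolic times to construct SRB
measures for non-uniformly expanding maps and for partially hyperbolic
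attractors of type $E^s\oplus E^{cu}$. Structures with polynomial tail were then
obtained in \cite{ALP} for the former and in \cite{AP2} for the latter.
Gou\"ezel \cite{G} reached (stretched) exponential tails for maps by making
every hyperbolic time count. Alves and Li \cite{AL} did the same for
diffeomorphisms, combining Gou\"ezel's estimates with the local construction of
\cite{ADL}. See also \cite{ADLP} and the monograph \cite{A}.

The hard part of \cite{G,AL} is the tail estimate. Each chosen disk is protected
by a shrinking annulus, and the delays that it imposes on nearby points are
divided into long and short ones. Long delays are treated with a separation
lemma and a generating series. Short delays require an induction for sets that
are not nested, a rank argument for sets that are, and a combinatorial
alternative between the two cases.

The aim of this note is to prove the theorem of Alves and Li without these
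steps. We choose returning disks in order of time, asking only that they be
disjoint. The hyperbolic times at which a point fails to be captured are covered
by disjoint intervals, one of length $\ell$ for each of a sequence of chosen
disks that obstruct the point. Each of these disks lies in a collar of the
earlier ones, and the collars have relative measure exponentially small in
$\ell$. Expanding the product $\prod(1+(e^{t\ell}-1))$ then bounds an
exponential moment by a geometric series. An interval contributes the factor
$e^{t\ell}-1$, which is small for small $t$ even if $\ell=1$, so short delays
need no separate treatment. This is Proposition~\ref{p.moment}. The rest of the
paper supplies the geometry. Only the three classical facts (F1)--(F3) below are
quoted without proof.

Several ideas are borrowed. The use of hyperbolic times and the lemmas of
Section~\ref{s.hyp} come from \cite{ABV,P}. Attaching a returning disk to each
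hyperbolic time follows \cite{ADL,AL}. Summing over disjoint disks inside a
collar is how long delays are estimated in \cite{G,AL}. The expansion of an
exponential over ordered times is the device behind Kac's moment formula and
Khas'minskii's lemma \cite{FP,K}. That finitely many recurrent pieces can
substitute for transitivity is known from \cite{G,ADLP}.

\subsection{Gibbs-Markov-Young structures}

Let $f$ be a diffeomorphism of a Riemannian manifold $M$, of class $C^{1+}$,
that is, with H\"older derivative. For a submanifold $\gamma$ we write
$\leb_\gamma$, $\dist_\gamma$ and $B_\gamma(x,r)$ for its intrinsic volume,
distance and open balls. The definitions that follow are those of \cite{AL}.

An embedded $C^1$ disk is a \emph{local stable} (resp.\ \emph{unstable})
\emph{manifold} if any two of its points are asymptotic in the future (resp.\
past). A \emph{continuous family} of such disks is one of the form
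$\{\Phi(\{y\}\times\mathbb D)\}_{y\in Y}$, where $Y$ is compact, $\mathbb D$ is
a closed Euclidean ball, $\Phi$ is a homeomorphism onto its image, and
$\Phi(y,\cdot)$ is a $C^1$ embedding depending continuously on $y$.

Let $\Gamma^s,\Gamma^u$ be continuous families of stable and unstable disks of
complementary dimensions. Suppose that each disk of one meets each disk of the
other exactly once, at an angle bounded from below. Then
$\Lambda=(\bigcup\Gamma^s)\cap(\bigcup\Gamma^u)$ has a \emph{product
structure}. Replacing $\Gamma^s$ (resp.\ $\Gamma^u$) by a continuous subfamily
gives an \emph{$s$-subset} (resp.\ a \emph{$u$-subset}). Let
$\gamma^s(x),\gamma^u(x)$ be the disks through $x\in\Lambda$. Let $J$ be the
Jacobian of $f$ along the unstable disks and their iterates, and put
$J_n=\prod_{i=0}^{n-1}J\circ f^i$.

\begin{Definition}
$\Lambda$ has a \emph{GMY structure} if the following hold for some $C>0$,
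$0<\beta<1$ and $0<\zeta\le1$.
\begin{enumerate}
\item[(P$_0$)] $\leb_\gamma(\Lambda\cap\gamma)>0$ for all $\gamma\in\Gamma^u$.
\item[(P$_1$)] There are countably many disjoint $s$-subsets $\Lambda_i$,
covering $\leb_\gamma$-almost all of $\Lambda\cap\gamma$ for each
$\gamma\in\Gamma^u$, and integers $R_i\ge1$ such that $f^{R_i}\Lambda_i$ is a
$u$-subset and
\[
f^{R_i}\gamma^s(x)\subset\gamma^s(f^{R_i}x),\qquad
f^{R_i}\gamma^u(x)\supset\gamma^u(f^{R_i}x)\qquad(x\in\Lambda_i).
\]
\item[(P$_2$)] $\dist(f^nx,f^ny)\le C\beta^n$ for $x\in\Lambda$,
$y\in\gamma^s(x)$ and $n\ge1$.
\item[(P$_3$)] If $x,y\in\Lambda_i$ lie on the same unstable disk and
$\ell=\dist(f^{R_i}x,f^{R_i}y)$, then
$\dist(f^nx,f^ny)\le C\beta^{R_i-n}\ell$ for $0\le n<R_i$, and
$\log(J_{R_i}(x)/J_{R_i}(y))\le C\ell^\zeta$.
\item[(P$_4$)] If $x,y\in\Lambda$ lie on the same stable disk, then
$\log\prod_{i\ge n}J(f^ix)/J(f^iy)\le C\beta^n$ for $n\ge0$. For
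$\gamma,\gamma'\in\Gamma^u$, the holonomy
$\phi\colon\gamma\cap\Lambda\to\gamma'\cap\Lambda$ along $\Gamma^s$ is
absolutely continuous, with Jacobian $\prod_{i\ge0}J(f^ix)/J(f^i\phi x)$.
\end{enumerate}
The \emph{recurrence time} $R$ equals $R_i$ on $\Lambda_i$ and $\infty$ on the
rest of $\Lambda$.
\end{Definition}

\subsection{Partially hyperbolic attractors}

A compact set $K=f(K)$ is \emph{partially hyperbolic} if it has a continuous
invariant splitting $T_KM=E^s\oplus E^{cu}$ such that, for a Riemannian metric
that we fix and some $\lambda<1$,
\[
\|Df|E^s_x\|\le\lambda,\qquad \|Df|E^s_x\|\,a(fx)\le\lambda,
\qquad\text{where } a(x)=\|Df^{-1}|E^{cu}_x\|.
\]
A \emph{local unstable disk} is a local unstable manifold of dimension
$\dim E^{cu}$. Given $b>0$, the \emph{expansion time} of $x\in K$ is
\[
\cE(x)=\inf\Big\{N\ge1:\ \frac1n\sum_{j=1}^n\log a(f^jx)<-b
\ \text{ for all }n\ge N\Big\},\qquad\inf\emptyset=\infty .
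\]

\begin{maintheorem}\label{t.main}
Let $K$ be a partially hyperbolic set of a $C^{1+}$ diffeomorphism, and let
$D\subset K$ be a local unstable disk on which $\cE$ is finite $\leb_D$-almost
everywhere. Then there are a set $\Lambda\subset K$ with a GMY structure and
constants $C,c_0>0$ such that
\[
\leb_\gamma\{R>n\}\le C\leb_D\{\cE>n\}+Ce^{-c_0n}
\qquad\text{for all }\gamma\in\Gamma^u,\ n\ge1.
\]
In particular, if $\leb_D\{\cE>n\}=\mathcal O(e^{-cn^\tau})$ with $c>0$ and
$0<\tau\le1$, then $\leb_\gamma\{R>n\}=\mathcal O(e^{-dn^\tau})$ with
$d=\min\{c,c_0\}$.
\end{maintheorem}

For transitive $K$, the last assertion is Theorem~A of \cite{AL}. As there,
$\Lambda$ is not a Cantor set in the unstable direction: it meets each
$\gamma\in\Gamma^u$ in a topological disk.

\subsection{Statistical properties}

The statistical conclusions of \cite{AL} use the dynamics only through the GMY
structure and its tail, so they are obtained from Theorem~\ref{t.main} in the
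same way. They include an SRB measure, (stretched) exponential decay of
correlations of H\"older observables for a power of $f$ \cite{Y1,AP1}, and large
deviations when $\tau=1$ \cite{MN}. The examples in the appendix of \cite{ABV}
satisfy the hypothesis with $\tau=1$.

\section{Preliminary results}

Fix $\sigma<1$ with $e^{-b}\le\sigma^5$ and $\lambda\le\sigma^3$, and fix
$Q\ge2$ larger than $\sigma^{-1}\|Df^{\pm1}\|$ on a neighborhood of $K$. We use
three scales $\delta\gg r\gg\eta$, chosen in this order. The letter $C$ stands
for constants that may depend on these scales, but not on the points, times or
partition elements under consideration. A \emph{$cu$-disk} is a compact embedded
$C^1$ disk contained in $K$ whose tangent space is everywhere $E^{cu}$. Iterates
of $cu$-disks are $cu$-disks. We set $J=|\det Df|E^{cu}|$ on $K$.

\subsection{Stable disks}

For (F1) see \cite[\S5]{HPS}. For (F2) and (F3) see \cite{BP}, or
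\cite[\S3]{AP2} for the present setting.
\begin{enumerate}
\item[(F1)] The points of $K$ lie on $C^1$ strong stable leaves, which are
pairwise equal or disjoint. For small $\delta$, the leaf of $x$ contains a disk
$\Ws(x)$, tangent to $E^s_x$ at $x$, which in the chart $\exp_x$ is a graph over
the closed $\delta$-ball of $E^s_x$. It depends continuously on $x$ in the $C^1$
topology, and $f\Ws(x)\subset\Ws(fx)$.
\item[(F2)] $E^{cu}$ is H\"older continuous on $K$. Hence $\log J$ is
$\zeta$-H\"older for some $0<\zeta\le1$.
\item[(F3)] Let $\gamma,\gamma'$ be $cu$-disks and $\phi$ a continuous injection
of an open subset of $\gamma$ into $\gamma'$ with $\phi x\in\Ws(x)$. Then $\phi$
is absolutely continuous, with Jacobian $\prod_{i\ge0}J(f^ix)/J(f^i\phi x)$.
\end{enumerate}
Take $\delta$ so small that, for $x,y\in K$ with $\dist(x,y)\le5\delta$ and
$y'\in\Ws(y)$,
\begin{equation}\label{e.cont}
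a(y)\le\sigma^{-1}a(x),\qquad
\dist(fy,fy')\le\sigma^{-1}\|Df|E^s_x\|\dist(y,y').
\end{equation}
With (F2), this gives for $y\in K$, $y'\in\Ws(y)$ and $n\ge0$
\begin{equation}\label{e.stable}
\dist(f^ny,f^ny')\le2\delta\sigma^n,\qquad
\sum_{i\ge n}\Big|\log\frac{J(f^iy)}{J(f^iy')}\Big|\le C\sigma^{\zeta n}
\quad\text{if }y'\in K.
\end{equation}
In particular, the Jacobians in (F3) are uniformly bounded away from $0$ and
$\infty$.

For nearby $x,y\in K$, let $s(x,y)$ and $u(x,y)$ be the norms of the components
of $\exp_x^{-1}y$ in $E^s_x$ and $E^{cu}_x$. Call the pair $(x,y)$
\emph{horizontal} if $s(x,y)\le u(x,y)$. In exponential charts $f$ differs from
$Df(x)$ by $o(\dist(x,y))$, uniformly in $x$. So, for small $\delta$ and
$\dist(x,y)\le5\delta$, partial hyperbolicity gives:
\begin{align}
&\text{if $(x,y)$ is horizontal, so is $(fx,fy)$, and }
u(x,y)\le\sigma^{-1}a(fx)\,u(fx,fy);\label{e.hor}\\
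&\text{if $(x,y)$ is not horizontal, then } s(fx,fy)\le\sigma\,s(x,y).
\label{e.ver}
\end{align}

\begin{Lemma}\label{l.pairs}
There is $0<\alpha<1$ such that the following hold for $x,y\in K$.
\begin{enumerate}
\item If $\dist(f^{-n}x,f^{-n}y)\le5\delta$ for all $n\ge0$, then $(x,y)$ is
horizontal.
\item If $(x,y)$ is horizontal, $x'\in\Ws(x)$ and $y'\in\Ws(y)$, then
$\dist(x,y)\le C\dist(x',y')^\alpha$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Otherwise no pair $(f^{-n}x,f^{-n}y)$ is horizontal, by \eqref{e.hor}. Then
\eqref{e.ver} gives $0<s(x,y)\le C\sigma^n$ for all $n$, which is absurd.

(2) We may assume $\eps=\dist(x',y')\le\delta$. Let $n\ge0$ satisfy
$Q^{2n}\eps\le\delta\sigma^n$. Then
$\dist(f^jx,f^jy)\le4\delta+Q^j\eps\le5\delta$ for $j\le n$, so \eqref{e.hor},
\eqref{e.cont} and domination give
\[
\dist(x,y)\le C\prod_{j=1}^n\frac{a(f^jx)}\sigma
\Big(Q^n\eps+4\delta\prod_{j=0}^{n-1}\frac{\|Df|E^s_{f^jx}\|}\sigma\Big)
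\le C\big(Q^{2n}\eps+\lambda^n\sigma^{-2n}\big)\le C\sigma^n .
\]
Taking $n$ as large as possible gives the claim with
$\alpha=\log\sigma/\log(\sigma Q^{-2})$.
\end{proof}

We may now \emph{assume that $D$ is a $cu$-disk}. Indeed, fix $x_0\in D$. By
Baire's theorem there are $N$ and a subdisk of $D$ whose $n$-th preimage stays
within $\delta$ of $f^{-n}x_0$ for all $n\ge N$. By Lemma~\ref{l.pairs}(1), any
two points of such a preimage form a horizontal pair. So if $v=v^s+v^{cu}$ is
tangent to the subdisk, then $\|Df^{-n}v^s\|\le\|Df^{-n}v^{cu}\|$. Domination
gives $\|v^s\|\le\lambda^n\|v^{cu}\|$ for all $n\ge N$, whence $v\in E^{cu}$.
Replace $D$ by this subdisk.

\subsection{Plaques}

Let $p\in K$ and $U_p=B(p,\delta/10)$. A \emph{plaque at $p$} is a $cu$-disk
that meets $\overline B(p,r)$ and has the form
\[
\exp_p\{v+g(v):v\in E^{cu}_p,\ \|v\|\le\delta/4\},
\]
where $g$ is a $C^1$ map into the closed $\delta$-ball of $E^s_p$. In the chart
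$\exp_p$, within distance $5\delta$ of $p$, the slopes of $cu$-disks over
$E^{cu}_p$ and of stable disks over $E^s_p$ tend to zero with $\delta$,
uniformly in $p$. Also, the angle between $E^s_p$ and $E^{cu}_p$ is bounded from
below. Hence we can fix $\delta$ and $C_1\ge10$ so that, for all $p\in K$ and
$r\le\delta/C_1$, the following elementary properties of almost flat graphs
hold.
\begin{enumerate}
\item[(G1)] If $\gamma$ is a $cu$-disk, $y\in\gamma\cap\overline B(p,r)$ and
$\dist_\gamma(y,\partial\gamma)\ge\delta$, then $B_\gamma(y,\delta)$ contains a
unique plaque at $p$ through $y$.
\item[(G2)] Two points $x,y$ of a plaque form a horizontal pair, and are joined
in the plaque by a curve of length at most $\min\{2\dist(x,y),\delta\}$.
Distinct points of two plaques at $p$ with the same coordinate $v$ do not form a
horizontal pair.
\item[(G3)] If $x\in K\cap B(p,\delta/C_1)$, then $\Ws(x)$ meets each plaque
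$\gamma$ at $p$ in exactly one point $\pi_\gamma x$, at an angle bounded from
below, and $\dist(x,\pi_\gamma x)\le C_1\dist(x,\gamma)$. The sets
$\Ws(x)\cap U_p$, $x\in K\cap U_p$, are pairwise equal or disjoint.
\item[(G4)] The boundary of a plaque $\gamma$ at $p$ misses $U_p$. Consequently,
if $\gamma$ lies in a $cu$-disk $\gamma'$, every connected subset of
$\gamma'\cap U_p$ that meets $\gamma$ is contained in $\gamma$.
\end{enumerate}

From now on the constants implied in $O(r)$ and $O(\eta)$ depend only on $C_1$,
and \emph{near $p$} means within $O(r)$ of $p$. Finitely many such constants
will occur. Fix $r$ so that every $O(r)$ is less than
$(1-\sigma)\delta/(2C_1)$, and then $\eta$ so that every $O(\eta)$ is less than
$r/2$.

If $x\in K$ is near $p$, then so is $\pi_\gamma x$, and
$x\in\Ws(\pi_\gamma x)$ by (G3). Using Lemma~\ref{l.pairs}(2) as well, we get
for plaques $\gamma,\gamma'$ at $p$ and $x,y\in K$ near $p$
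\begin{equation}\label{e.pi}
\pi_{\gamma'}\pi_\gamma x=\pi_{\gamma'}x,\qquad
\dist(\pi_\gamma x,\pi_\gamma y)\le C\dist(x,y)^\alpha .
\end{equation}
Thus, near $p$, the map $\pi_{\gamma'}|\gamma$ is a continuous injection to
which (F3) applies.

\subsection{Hyperbolic times and bounded distortion}\label{s.hyp}

For $n\ge1$ and $k\in\{2,3,4\}$, let
\[
H^k_n=\Big\{x\in K:\prod_{j=n-i+1}^na(f^jx)\le\sigma^{ki}
\ \text{ for }1\le i\le n\Big\}.
\]
We call $n$ a \emph{hyperbolic time} for $x$ if $x\in H^4_n$. Clearly
$f^jH^k_n\subset H^k_{n-j}$ for $j<n$, and
$H^k_n\cap f^{-n}H^k_m\subset H^k_{n+m}$. By \eqref{e.cont}, for $k=3,4$,
\begin{equation}\label{e.shadow}
x\in H^k_n,\quad y\in K,\quad\max_{1\le j\le n}\dist(f^jx,f^jy)\le5\delta
\quad\Longrightarrow\quad y\in H^{k-1}_n .
\end{equation}

\begin{Lemma}[Pliss]\label{l.pliss}
There is $\theta>0$ such that every $x$ with $\cE(x)\le n$ has at least
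$\theta n$ hyperbolic times in $[1,n]$.
\end{Lemma}

\begin{proof}
Let $S_j=\sum_{i=1}^j\log(\sigma^4/a(f^ix))$. Then $S_0=0$ and
$S_n\ge n|\log\sigma|$. The running maximum of $S_j$ increases only at
hyperbolic times, and by at most $\log Q$ each time.
\end{proof}

\begin{Lemma}\label{l.ball}
Let $\gamma$ be a $cu$-disk and $x\in\gamma\cap H^2_n$, with
$\dist_\gamma(x,\partial\gamma)\ge\sigma^n\delta$. Then
$B=B_{f^n\gamma}(f^nx,\delta)$ misses $\partial f^n\gamma$, and
\begin{enumerate}
\item $\|Df^{-k}|E^{cu}_y\|\le\sigma^k$ for $y\in B$ and $0\le k\le n$;
\item $|\log(J_n(y)/J_n(y'))|\le C\ell^\zeta$ whenever $f^ny$ and $f^ny'$ are
joined in $B$ by a curve of length $\ell$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We prove (1) by induction on $k$. If it holds for all $i<k$, then $f^{-i}B$ lies
within $\delta$ of $f^{n-i}x$ for these $i$. So \eqref{e.cont} gives
$\prod_{i<k}a(f^{-i}y)\le\sigma^{-k}\sigma^{2k}$ on $B$, which proves (1) for
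$k$. A curve of length less than $\delta$ from $f^nx$ to $\partial f^n\gamma$
would therefore pull back to one of length less than $\sigma^n\delta$ from $x$
to $\partial\gamma$, and there is none. Finally, by (1) and (F2), the quantity
in (2) is at most $C\sum_k(\sigma^k\ell)^\zeta$.
\end{proof}

We call $B$ a \emph{hyperbolic ball of time $n$}.

\section{Partition on a reference disk}

\subsection{The reference disk}

The next lemma does the work usually done by transitivity.

\begin{Lemma}\label{l.ref}
There are integers $n_*,L\ge1$, a $cu$-disk $\Sigma\subset f^{n_*}D$ and a point
$p\in\Sigma$ with $\dist_\Sigma(p,\partial\Sigma)\ge\delta$, with the following
property. Every point of $\bigcup_{n\ge0}f^n\Sigma$ lies within $\eta$ of some
$w\in K$ that has a hyperbolic time $m\le L$ with
\[
\dist(f^mw,p)\le\eta\qquad\text{and}\qquad\sigma^m\delta\le\eta .
\]
\end{Lemma}

\begin{proof}
Cover $K$ by finitely many sets $V_i$ of diameter at most $\eta$. Let $G_i$ be
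the set of $w\in K$ having infinitely many hyperbolic times $m$ with
$f^mw\in V_i$. Note that $fG_i\subset G_i$. By Lemma~\ref{l.pliss}, the $G_i$
cover almost all of $D$, so the finitely many closed sets
$\overline{G_i\cap D}$ cover $D$. One of them thus contains a subdisk $D'$. Fix
this $i$, a point $x_0\in G_i$ interior to $D'$, and a large hyperbolic time
$n_*$ of $x_0$ with $p=f^{n_*}x_0\in V_i$. By Lemma~\ref{l.ball},
$\Sigma=f^{n_*}D'$ has the required size.

All forward iterates of $\Sigma$ lie in the compact set $\overline{G_i}$, which
is covered by finitely many $\eta$-balls with centers $w\in G_i$. For each
center choose a hyperbolic time $m$ with $f^mw\in V_i$ and
$\sigma^m\delta\le\eta$. Let $L$ be the largest of these times.
\end{proof}

Unless another point is named, plaques are from now on plaques at $p$. Let
$\gamma_0\subset\Sigma$ be the plaque through $p$ given by (G1), and write
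$\pi=\pi_{\gamma_0}$. The \emph{reference disk} $\Delta$ is the part of
$\gamma_0$ over $\{\|v\|\le r\}$, so that
\[
\gamma_0\cap B(p,r/2)\subset\Delta\subset B(p,2r).
\]
Define metrics on $\Sigma$ by
\[
d_n(x,y)=\max_{0\le j\le n}\sigma^{j-n}\dist_{f^j\Sigma}(f^jx,f^jy).
\]
They satisfy, everywhere on $\Sigma$,
\begin{equation}\label{e.dn}
d_k\le\sigma^{n-k}d_n\qquad(0\le k\le n).
\end{equation}
If $n$ is a hyperbolic time for $x\in\Delta$, then Lemma~\ref{l.ball} applies to
$\Sigma$ and $x$, since
$\dist_\Sigma(x,\partial\Sigma)\ge\delta-O(r)\ge\sigma\delta$. It gives
\begin{equation}\label{e.dball}
d_n(x,y)=\dist_{f^n\Sigma}(f^nx,f^ny)\quad
\text{whenever the right side is less than }\delta .
\end{equation}

\begin{Proposition}\label{p.return}
There is $\rho=O(r)$ with the following property. To each $x\in\Delta$ and each
hyperbolic time $n$ of $x$ one can associate a compact set
$\omega\subset\gamma_0$, an integer $R\in[n,n+L]$ and, for every plaque
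$\gamma$, a plaque $T\gamma\subset f^R\gamma$, so that:
\begin{enumerate}
\item $T\gamma$ is contained in a hyperbolic ball of time $R$;
\item $d_n(x,y)\le\rho$ for all $y\in\omega$;
\item $f^R\pi_\gamma(\omega)=\pi_{T\gamma}(\Delta)$, and
$f^R\Ws(y)\subset\Ws(\pi f^Ry)$ for all $y\in\omega$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma~\ref{l.ball} and (G1), the hyperbolic ball around $f^nx$ in
$f^n\Sigma$ contains a plaque $\gamma_x$ at $f^nx$ through $f^nx$. Take $w$ and
$m$ from Lemma~\ref{l.ref} with $\dist(w,f^nx)\le\eta$, and set $R=n+m$. Let
$z\in\Sigma$ be the point with $f^nz=\pi_{\gamma_x}w$. By (G2), (G3) and
\eqref{e.dball}, $d_n(x,z)=O(\eta)$. So $z$ is near $p$, and $z\in\gamma_0$ by
(G4). The orbit of $z$ follows that of $x$ for $n$ steps and then that of $w$
for $m$ steps. Hence \eqref{e.shadow} and \eqref{e.stable} give
\[
z\in H^3_R,\qquad\dist(f^Rz,p)=O(\eta).
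\]

Let $\gamma$ be any plaque and $z_\gamma=\pi_\gamma z$. By the same two
estimates, $z_\gamma\in H^2_R$ and $\dist(f^Rz_\gamma,p)=O(\eta)<r$. Moreover
$\dist_\gamma(z_\gamma,\partial\gamma)\ge\delta/10-O(r)\ge\eta\ge\sigma^R\delta$.
By Lemma~\ref{l.ball} and (G1), the hyperbolic ball around $f^Rz_\gamma$ in
$f^R\gamma$ contains a plaque $T\gamma$ through $f^Rz_\gamma$. This proves (1).

Define
\[
\omega=f^{-R}\pi_{T\gamma_0}(\Delta)\subset\gamma_0 .
\]
This set is compact and connected, and $\pi f^R$ maps it onto $\Delta$ by
\eqref{e.pi}. It contains $z$, because $f^Rz\in T\gamma_0$ and $\pi f^Rz$,
being within $O(\eta)$ of $p$, belongs to $\Delta$.

Let $y\in\omega$. Both $f^Ry$ and $f^Rz$ are near $p$, so they are joined in
$T\gamma_0$ by a curve of length $O(r)$. By (1), $f^{-m}$ shortens this curve.
Thus $\dist_{f^n\Sigma}(f^nx,f^ny)=O(r)$, and \eqref{e.dball} gives (2). In
particular $\omega$ is near $p$.

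The set $f^R\Ws(y)\subset\Ws(f^Ry)$ is near $p$ by \eqref{e.stable}, so it lies
in $\Ws(\pi f^Ry)$ by (G3). It follows that $f^R\pi_\gamma(\omega)$ is a
connected subset of $f^R\gamma\cap U_p$. It contains $f^Rz_\gamma$, so it lies
in $T\gamma$ by (G4). Therefore $f^R\pi_\gamma y$ is the point where
$\Ws(\pi f^Ry)$ meets $T\gamma$, namely $\pi_{T\gamma}(\pi f^Ry)$. This proves
(3).
\end{proof}

We call $\omega$ a \emph{candidate of order $n$}. It is understood to carry with
it the data $x$, $n$, $R$ and $T$.

\subsection{The partition}

For $n=1,2,\dots$ in turn, choose a maximal family of pairwise disjoint
candidates of order $n$ that are contained in $\Delta$ and disjoint from all
those chosen earlier. Let $\cP$ be the collection of chosen sets. It is
countable, since candidates have positive measure by (F3). Let $\cP_0$ consist
of $\cP$ and the set $\omega_0=\Sigma\setminus\Delta$, to which we give order
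$0$.

By maximality, every candidate of order $n$ meets an element of $\cP_0$ of order
at most $n$, possibly itself. So Proposition~\ref{p.return}(2) gives the key
property of the construction:
\begin{equation}\label{e.key}
\begin{gathered}
\text{if $n$ is a hyperbolic time for $x\in\Delta$, then}\\
d_n(x,\omega)\le\rho\ \text{ for some $\omega\in\cP_0$ of order at most $n$.}
\end{gathered}
\end{equation}

\subsection{Estimates on the collars}

Write $|X|=\leb_\Sigma(X)$. For $\omega\in\cP_0$ of order $k$ and $\ell\ge1$,
define the \emph{collar}
\[
A_\ell(\omega)=\{y\in\Sigma\setminus\omega:
d_k(y,\omega)\le4\rho\,\sigma^{\ell-1}\}.
\]

\begin{Lemma}\label{l.collar}
There is $C_2>0$ such that $|A_\ell(\omega)|\le C_2\sigma^{\alpha\ell}|\omega|$
for all $\omega\in\cP_0$ and $\ell\ge1$.
\end{Lemma}

\begin{proof}
Put $A=A_\ell(\omega)$ and $\eps=4\rho\sigma^{\ell-1}$. The
$\eps$-neighborhood of $\partial\Delta$ in $\gamma_0$ has measure at most
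$C\eps$, which settles the case $\omega=\omega_0$.

Let $\omega$ be a candidate, with the notation of Proposition~\ref{p.return} and
its proof. The set $f^n(\omega\cup A)$ lies within $5\rho$ of $f^nx$ in
$f^n\Sigma$. So it lies in $\gamma_x$, by (G4), and hence in a hyperbolic ball.
Lemma~\ref{l.ball}(2) gives
\[
\frac{|A|}{|\omega|}\le C\,
\frac{\leb_{\gamma_x}(f^nA)}{\leb_{\gamma_x}(f^n\omega)}.
\]
The denominator on the right is bounded from below, by (F3) and $R-n\le L$. It
remains to show that the numerator is at most $C\eps^\alpha$. As plaques have
bounded volume, we may assume $Q^L\eps\le r$.

Then $f^RA$ lies within $Q^L\eps$ of $f^R\omega$ in $f^R\Sigma$. So it is near
$p$ and, by (G4), contained in $T\gamma_0\setminus\pi_{T\gamma_0}(\Delta)$. By
\eqref{e.pi}, $\pi$ maps $f^RA$ injectively into $\gamma_0\setminus\Delta$,
within distance $C\eps^\alpha$ of $\Delta$. The image has measure at most
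$C\eps^\alpha$. Using (F3) and $R-n\le L$ again, the same holds for $f^nA$.
\end{proof}

\section{Tail of recurrence times}

Let $\Delta_n$ be the set of points of $\Delta$ that lie in no element of $\cP$
of order at most $n$. Let $h_n(x)$ be the number of hyperbolic times of $x$ in
$[1,n]$.

\begin{Proposition}\label{p.moment}
There is $t>0$ such that
$\displaystyle\int_{\Delta_n}e^{th_n}\,d\leb_\Sigma\le2|\Sigma|$ for all
$n\ge1$.
\end{Proposition}

\begin{proof}
By dominated convergence we can fix $t>0$ so small that
\[
q=C_2\sum_{\ell\ge1}\sigma^{\alpha\ell}(e^{t\ell}-1)\le\frac12 .
\]
A \emph{chain} is a sequence $(\omega_1,\ell_1),\dots,(\omega_s,\ell_s)$, with
$s\ge1$, $\omega_i\in\cP_0$ and $\ell_i\ge1$, such that
$\omega_{i+1}\subset A_{\ell_i}(\omega_i)$ for $i<s$. Set
\[
\Psi=1+\sum_{\text{chains}}\ \prod_{i=1}^s(e^{t\ell_i}-1)\
\mathbf 1_{A_{\ell_s}(\omega_s)} .
\]
We show that $\int\Psi\le2|\Sigma|$ and that $e^{th_n}\le\Psi$ on $\Delta_n$.

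\emph{The integral.} The elements of $\cP_0$ are disjoint. So, by
Lemma~\ref{l.collar}, for any Borel set $X\subset\Sigma$,
\[
\sum_{\omega\in\cP_0,\ \omega\subset X}|A_\ell(\omega)|
\le C_2\sigma^{\alpha\ell}|X|.
\]
Fix $\ell_1,\dots,\ell_s$ and use this to sum over $\omega_s$, then over
$\omega_{s-1}$, and so on down to $\omega_1$. We find that the sum of
$|A_{\ell_s}(\omega_s)|$ over the corresponding chains is at most
$|\Sigma|\prod_iC_2\sigma^{\alpha\ell_i}$. Hence
$\int\Psi\le|\Sigma|\sum_{s\ge0}q^s\le2|\Sigma|$.

\emph{The pointwise bound.} Let $x\in\Delta_n$. Apply \eqref{e.key} at the last
hyperbolic time of $x$ in $[1,n]$, obtaining an element of some order $k$. Apply
it again at the last hyperbolic time smaller than $k$, and continue until none
is left. Listed in increasing order, the results are times and orders
\[
k_1\le n_1<k_2\le n_2<\dots<k_s\le n_s\le n
\]
and elements $\omega_i\in\cP_0$ of order $k_i$ with
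$d_{n_i}(x,\omega_i)\le\rho$. The intervals $[k_i,n_i]$ contain all hyperbolic
times of $x$ up to $n$. So $h_n(x)\le\sum\ell_i$, where $\ell_i=n_i-k_i+1$.

Since $x\in\Delta_n$, we have $x\notin\omega_i$, and then
$x\in A_{\ell_i}(\omega_i)$ by \eqref{e.dn}. Now let $i<j$ and $y\in\omega_j$.
As $k_j\ge1$, the set $\omega_j$ is a candidate, so its $d_{k_j}$-diameter is at
most $2\rho$. Therefore, by \eqref{e.dn},
\[
d_{n_i}(x,y)\le d_{k_j}(x,y)\le d_{n_j}(x,\omega_j)+2\rho\le3\rho .
\]
Thus $d_{n_i}(y,\omega_i)\le4\rho$, and
$d_{k_i}(y,\omega_i)\le4\rho\sigma^{\ell_i-1}$. Since $\omega_j$ is disjoint
from $\omega_i$, this means that $\omega_j\subset A_{\ell_i}(\omega_i)$.

Consequently every nonempty subsequence of
$(\omega_1,\ell_1),\dots,(\omega_s,\ell_s)$ is a chain whose last collar
contains $x$. These chains are distinct, so
\[
e^{th_n(x)}\le\prod_{i=1}^s\big(1+(e^{t\ell_i}-1)\big)
=\sum_{I\subset\{1,\dots,s\}}\ \prod_{i\in I}(e^{t\ell_i}-1)\le\Psi(x).
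\qedhere
\]
\end{proof}

Define $R$ on $\Delta$ to be the return time of $\omega$ on each $\omega\in\cP$,
and $\infty$ elsewhere. Let $n>L$ and $R(x)>n$, so that $x\in\Delta_{n-L}$. If
$\cE(f^{-n_*}x)\le n$, then Lemma~\ref{l.pliss}, applied to $f^{-n_*}x\in D$,
gives $h_{n-L}(x)\ge\theta n-n_*-L$. By Proposition~\ref{p.moment} and Markov's
inequality,
\begin{equation}\label{e.tail}
|\{x\in\Delta:R(x)>n\}|\le C\leb_D\{\cE>n\}+Ce^{-t\theta n}.
\end{equation}
Increasing $C$, this holds for all $n\ge1$. The right side tends to zero, so
$\cP$ covers almost all of $\Delta$.

\section{Gibbs-Markov-Young structure}

We now complete the proof of Theorem~\ref{t.main}.

\subsection{Product structure}

Let $\Gamma^s=\{\Ws(y):y\in\Delta\}$. These disks are pairwise disjoint, by (G2)
and Lemma~\ref{l.pairs}(2). They form a continuous family by (F1), since $E^s$
has a continuous orthonormal frame over the disk $\Delta$.

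For $N\ge0$, let $\Gamma_N$ be the set of plaques on which
$\|Df^{-k}|E^{cu}\|\le\sigma^k$ for $0\le k\le N$, and set
\[
\Gamma^u=\bigcap_{N\ge0}\Gamma_N .
\]
The set $\Gamma_0$ of all plaques is compact in the $C^1$ topology. Indeed, the
maps $g$ are uniformly Lipschitz, $K$ is closed, and $Dg(v)$ is a continuous
function of the point $\exp_p(v+g(v))\in K$. Each $\Gamma_N$ is closed in
$\Gamma_0$. By Proposition~\ref{p.return}(1), the map $T$ of any $\omega\in\cP$
sends $\Gamma_N$ into $\Gamma_{N+1}$. Hence $\Gamma^u$ is nonempty and compact,
and $T\Gamma^u\subset\Gamma^u$.

The $k$-th preimage of a disk of $\Gamma^u$ has diameter at most
$\delta\sigma^k$, so these disks are local unstable manifolds. If two of them
meet, then by Lemma~\ref{l.pairs}(1) any point of one and any point of the other
form a horizontal pair. By (G2) the two disks coincide. Thus
$(g,v)\mapsto\exp_p(v+g(v))$ is a continuous injection of a compact set, and
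$\Gamma^u$ is a continuous family. By (G3), the set
\[
\Lambda=\bigcup_{\gamma\in\Gamma^u}\pi_\gamma(\Delta)\subset K
\]
has a product structure, and (P$_0$) follows from (F3).

For $\omega\in\cP$, with data $R$ and $T$, let
$\Lambda_\omega=\bigcup_{\gamma\in\Gamma^u}\pi_\gamma(\omega)$. These are
pairwise disjoint $s$-subsets. By Proposition~\ref{p.return}(3),
\[
f^R\Lambda_\omega=\bigcup_{\gamma\in\Gamma^u}\pi_{T\gamma}(\Delta).
\]
The family $T\Gamma^u$ consists of the disks of $\Gamma^u$ that meet this
compact set. So it is compact, and $f^R\Lambda_\omega$ is a $u$-subset. The two
inclusions in (P$_1$) are $f^R\Ws(y)\subset\Ws(\pi f^Ry)$ and
$f^R\gamma\supset T\gamma$.

By (F3), the maps $\pi_\gamma$ carry \eqref{e.tail} to every
$\gamma\in\Gamma^u$, with a uniform constant. This completes (P$_1$) and gives
the tail estimate of Theorem~\ref{t.main}, with $c_0=t\theta$.

\subsection{Uniform expansion and bounded distortion}

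Let $x,y\in\Lambda_\omega\cap\gamma$ with $\gamma\in\Gamma^u$. By (G2), $f^Rx$
and $f^Ry$ are joined in $T\gamma$ by a curve of length at most
$2\dist(f^Rx,f^Ry)$. This curve lies in a hyperbolic ball of time $R$. So the
two assertions of Lemma~\ref{l.ball} give the two inequalities of (P$_3$), with
$\beta=\sigma^\zeta$.

\subsection{Regularity of the foliations}

Property (P$_2$) and the first part of (P$_4$) follow from \eqref{e.stable},
applied at the center $y\in\Delta$ of the stable disk. By \eqref{e.pi}, the
holonomy from $\gamma\cap\Lambda$ to $\gamma'\cap\Lambda$ is the restriction of
$\pi_{\gamma'}$, so the second part of (P$_4$) is (F3). The proof of
Theorem~\ref{t.main} is complete. \qed

\end{document}
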